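\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\textbf{Classifying probes of a minimal length by the scaling of the Kullback--Leibler divergence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this letter, we determine how the Kullback--Leibler divergence between the deformed and standard momentum densities of a bound state vanishes with the parameter $\beta$ of a deformed Heisenberg algebra. We treat potentials with point singularities in up to three dimensions, and obtain both the exponent and the coefficient. If the probability of a momentum larger than $p$ falls as $p^{-\nu}$, and the state feels at least two singularities, the divergence has exact order $\beta^{\nu/3}$ for $3\le\nu<6$. It is of order $\beta$ for a particle in a box, and of order $\beta^{5/3}$ for a finite square well and the hydrogen molecular ion. For the harmonic oscillator it is only of order $\beta^2$, which reverses the published ranking. Thus, $N$ momentum measurements can detect a deformation of order $N^{-1}$ or $N^{-3/5}$, rather than $N^{-1/2}$. We also show that these rates are optimal over wide classes of potentials.
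\end{abstract}
\maketitle

\section{Introduction}

Many approaches to quantum gravity suggest a minimal length, which can be built into quantum mechanics by deforming the Heisenberg algebra \cite{kmm,brau}. The deformation depends on a small parameter $\beta$ and affects every quantum system \cite{dv}. It is therefore important to know which systems reveal it with the fewest measurements. Wani \textit{et al.} \cite{wani} proposed to rank systems by the Kullback--Leibler divergence $D_{KL}$ between their deformed and standard momentum densities. The same quantity had earlier been used to rank Bell experiments \cite{vandam}. They reported a divergence linear in $\beta$ for the harmonic oscillator, compared it numerically with that of a particle in a box, and concluded that the oscillator is the better probe.

This question has also been studied using quantum estimation theory. Rossi, Giani and Paris \cite{rossi} obtained a finite Fisher information for the oscillator, so that $N$ measurements resolve a deformation of order $N^{-1/2}$. They observed that a measurement of the physical momentum can surpass the usual quantum Cram\'er--Rao bound (see also \cite{seveso}), and for the oscillator the gain is a constant factor. Candeloro, Degli Esposti Boschi and Paris \cite{candeloro} compared several potentials, expressing the states in the canonical variables. They found no information in the eigenstates of the box, and they also favored the oscillator. Their calculation does not cover a measurement of the physical momentum, whose relation to the canonical momentum depends on $\beta$. All these works treat individual systems, and do not identify what makes a system sensitive.

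Here, we classify a wide family of systems, and show that the choice of system changes the power of $\beta$. A singularity of the potential produces a power-law tail in momentum space, and two singularities a distance $a$ apart produce interference fringes in this tail. The deformation shifts the phase of the fringes by about $a\beta p^3/3$. So, every outcome with $p\gtrsim(a\beta)^{-1/3}$ carries information of order one, and these rare outcomes can dominate the divergence. We will turn this picture into exact asymptotic formulas for the eigenstates of the full deformed Hamiltonian.

Some of the ingredients are known. The relation between discontinuities of a potential and momentum tails is given in \cite{belloni}, and fringes in molecular momentum densities go back to \cite{coulson}. An energy shift of order $\sqrt\beta$ is known for delta potentials \cite{ferkous,samar}. Rates faster than $N^{-1/2}$ are familiar in non-regular statistical models \cite{ih}, and fractional powers in a relative entropy also occur in conformal field theory \cite{lashkari}. To our knowledge, the classification below, its coefficients and the resulting detection rates are new.

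\section{Minimal Length Deviation from Quantum Mechanics}\label{sec:model}

We set $\hbar=2m=1$, work in $d\le3$ dimensions, and write $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\hat k=k/|k|$. Integrals over $\omega$ run over the unit sphere, which consists of the points $\pm1$ when $d=1$. The constants $C,c>0$ do not depend on $\beta$ or on the momenta. We write $X\simeq\mathcal A\,\tau(\beta)$ when $X/\tau(\beta)\to\mathcal A$ as $\beta\to0^+$.

In one dimension, we consider the algebra $[x,p]=iF(\beta p^2)$, where $F\ge1$ is any smooth function on $[0,\infty)$ with $F(t)=1+t+O(t^2)$. The choice $F=1+t$ is the algebra of \cite{kmm}. It is represented by $x=i\nabla_k$, where the canonical momentum is
\begin{equation}
k=K(p)=\beta^{-1/2}G(\sqrt\beta|p|)\,\hat p,\qquad G(u)=\int_0^u\frac{dv}{F(v^2)}.
\end{equation}
For $d>1$, the same formula defines a deformation with commuting coordinates, as in \cite{brau}. The Jacobian $J$ of $K$ is at most one. For $|p|\le\beta^{-1/2}$, we have $c|p|\le|K|\le|p|$ and
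\begin{equation}\label{K}
K=p-\tfrac13\beta|p|^2p+O(\beta^2|p|^5),\qquad J=1-\tfrac{d+2}{3}\beta|p|^2+O(\beta^2|p|^4).
\end{equation}
The kinetic energy is $T(k)=|K^{-1}(k)|^2\ge|k|^2$, defined on $\Omega=K(\mathbb R^d)$. Following \cite{samar}, we write the Schr\"odinger equation for a real potential $V$ as
\begin{equation}\label{sch}
(T-E)\phi=-U*\phi\quad\text{on }\Omega,\qquad U(k)=(2\pi)^{-d}\int V(x)e^{-ik\cdot x}dx,
\end{equation}
with $\phi=0$ outside $\Omega$ and $\int T|\phi|^2<\infty$.

Let $E_0=-\kappa^2<0$ be a simple isolated eigenvalue at $\beta=0$. We denote its real normalized eigenfunction by $\psi_0$, and the unitary Fourier transform of $\psi_0$ by $\phi_0$. We will show that these continue to a normalized solution $(\phi_\beta,E_\beta)$ of Eq.~\eqref{sch}. The amplitude for the physical momentum is $u_\beta(p)=\sqrt{J(p)}\,\phi_\beta(K(p))$, and its density is $\rho_\beta=|u_\beta|^2$. As both densities are normalized, the divergence can be written with a non-negative integrand,
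\begin{equation}
D_{KL}=\int\rho_\beta\log\frac{\rho_\beta}{\rho_0}\,dp=\int h(\rho_\beta,\rho_0)\,dp,\qquad h(\rho,\rho')=\rho\log\frac{\rho}{\rho'}-\rho+\rho'.
\end{equation}

We make two assumptions on the potential. The first is the bound
\begin{equation}\label{H1}
|U(k)|\le U_1(k)+C\langle k\rangle^{-\sigma},\qquad \sigma\ge0,\quad\sigma>d-2,
\end{equation}
where $U_1\ge0$ has compact support and lies in $L^b$ for some $b>1$. When $\sigma=0$, which requires $d=1$, we take $V$ to be a finite measure. The second is that the strongest singularities of $V$ sit at finitely many distinct points $x_j$,
\begin{equation}\label{H2}
U(k)=(2\pi)^{-d}|k|^{-\sigma}\Big[\sum_jg_j(\hat k)e^{-ik\cdot x_j}+o(1)\Big],\qquad|k|\to\infty.
\end{equation}
Here, the $g_j$ are continuous and nowhere zero, and $g_j(-\omega)=\overline{g_j(\omega)}$. This covers delta potentials, steps, Coulomb centers and fractional cusps.

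We call the system \emph{multi-center} if $\psi_0(x_j)\ne0$ for at least two values of $j$. We call it \emph{single-center} if there is only one point $x_1=0$, with $\psi_0(0)\neq0$, and $|\nabla U|\le C|k|^{-\sigma-1}$ at large $k$. The last condition excludes weaker singularities elsewhere. We define the tail index $\nu$ and a small parameter $\epsilon$ by
\begin{equation}
\nu=2\sigma+4-d>2,\qquad
\epsilon=\begin{cases}\beta^{(\nu-2)/2},&\nu<4,\\ \beta\log(1/\beta),&\nu=4,\\ \beta,&\nu>4.\end{cases}
\end{equation}

Our main result is that every single-center system satisfies
\begin{equation}\label{single}
D_{KL}\simeq\mathcal A\,\epsilon^2,
\end{equation}
and every multi-center system satisfies
\begin{equation}\label{multi}
D_{KL}\simeq\begin{cases}
\mathcal A\,\beta^{\nu-2},&2<\nu<3,\\
(\mathcal A+\mathcal B)\,\beta,&\nu=3,\\
\mathcal B\,\beta^{\nu/3},&3<\nu<6,\\
\mathcal C\,\beta^2\log(1/\beta),&\nu=6,\\
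\mathcal A\,\beta^2,&\nu>6.
\end{cases}
\end{equation}
The coefficient $\mathcal A$ comes from bounded momenta, and is given by
\begin{equation}\label{A}
\mathcal A=2\int\frac{[\operatorname{Re}(\bar\phi_0\chi)]^2}{|\phi_0|^2}\,dp,\qquad\chi(p)=\lim_{\beta\to0}\frac{u_\beta(p)-\phi_0(p)}{\epsilon}.
\end{equation}
The other two come from the fringe pattern $S_\omega=|A_\omega|^2$, where
\begin{equation}
A_\omega(p)=\sum_jc_j(\omega)e^{-ip\cdot x_j},\qquad c_j(\omega)=(2\pi)^{-d/2}g_j(\omega)\psi_0(x_j).
\end{equation}
Denoting the mean value over $p\in\mathbb R^d$ at fixed $\omega$ by $\mathsf M$, they are
\begin{align}
\mathcal B&=3^{-1-\nu/3}\int d\omega\int_0^\infty\frac{\Phi(\omega,s)}{s^{1+\nu/3}}\,ds,\qquad\Phi(\omega,s)=\mathsf M\,h\big(S_\omega(p-s\omega),S_\omega(p)\big),\label{B}\\
\mathcal C&=\frac1{54}\int d\omega\;\mathsf M\,\frac{(\omega\cdot\nabla S_\omega)^2}{S_\omega}.\label{C}
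\end{align}
Each coefficient is finite where it occurs, and $\mathcal B$ and $\mathcal C$ are strictly positive and independent of $F$. For compactly supported $V$, we also have $\mathcal A>0$, unless $\psi_0$ vanishes on a half-space. The next two sections prove these statements.

\section{Deformed Bound States}\label{sec:states}

In this section, we obtain the tail of the standard state, control its zeros, and then construct the deformed state.

\subsection{Momentum tail}

We fix $\theta\in(0,1]$ with $\sigma+2-\theta>d$. H\"older's inequality gives $\int\langle k-k'\rangle^{-\alpha}\langle k'\rangle^{-\alpha'}dk'\le\int\langle k'\rangle^{-\alpha-\alpha'}dk'$ for $\alpha,\alpha'\ge0$. Combining this with $\langle k\rangle^t\le C(\langle k-k'\rangle^t+\langle k'\rangle^t)$, for $t=\min(\sigma,\tau+\theta)$, we obtain
\begin{equation}\label{conv}
|U|*\langle\cdot\rangle^{\theta-2}\le C,\qquad|U|*\langle\cdot\rangle^{-\tau-2}\le C\langle k\rangle^{-\min(\sigma,\tau+\theta)}\quad(\tau\ge0).
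\end{equation}
By the Schur test and the first bound, the form of $V$ is bounded by $C\mu^{-\theta}(|k|^2+\mu^2)$ for all $\mu\ge1$. So, $V$ has relative form bound zero, and Eq.~\eqref{sch} defines a self-adjoint Hamiltonian.

If either $\langle k\rangle^2\phi\in L^\infty$ or $\langle k\rangle\phi\in L^2$, we have the implication
\begin{equation}\label{boot}
|\phi|\le C\langle k\rangle^{-2}\,|U|*|\phi|\quad\Longrightarrow\quad|U|*|\phi|\le C'\langle k\rangle^{-\sigma},
\end{equation}
where $C'$ depends on $\phi$ only through the corresponding norm. In the first case, this follows by applying Eq.~\eqref{conv} finitely many times, starting from $\tau=0$. In the second case, the Cauchy--Schwarz inequality and $2\sigma+2>d$ show that $\langle\cdot\rangle^{-\sigma}*|\phi|$ is bounded. Hence, $|\phi|\le C(1+U_1*|\phi|)$. A sufficiently high convolution power of $U_1$ lies in $L^2$ by Young's inequality, so iteration shows that $\phi$ is bounded. Then $|U|*|\phi|$ is bounded, and we are in the first case.

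We now use the Combes--Thomas theorem \cite{ct}. For a potential of relative form bound zero and a discrete eigenvalue, it gives $y_0>0$ such that $e^{y\cdot x}\psi_0$ is bounded in $H^1$ for $|y|\le y_0$. We may take $y_0<\kappa/2$. Thus, $\phi_0$ is holomorphic in a tube, and $[(k+iy)^2-E_0]\phi_0(k+iy)=-U*\phi_0(\cdot+iy)$. Eq.~\eqref{boot} gives
\begin{equation}\label{tube}
|\phi_0(k+iy)|\le C\langle k\rangle^{-\sigma-2},\qquad|y|<y_0.
\end{equation}
By Cauchy's estimate, all derivatives of $\phi_0$ obey the same bound for real $k$.

Next, we split the integral $w_0=U*\phi_0$ at $|k'|=|k|/2$. The outer part is $O(|k|^{-\sigma-\theta})$ by Eq.~\eqref{conv}. In the inner part we use Eq.~\eqref{H2} and dominated convergence, as $\phi_0\in L^1$. This gives $|k|^\sigma w_0=A_{\hat k}(k)+o(1)$. Since $\phi_0=-w_0/(|k|^2+\kappa^2)$, we find
\begin{equation}\label{tail}
|p|^{\sigma+2}\phi_0(p)=-A_\omega(p)+o(1),\qquad|p|^{\sigma+2}\nabla\phi_0(p)=-\nabla A_\omega(p)+o(1).
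\end{equation}
Here, $\omega=\hat p$ is held fixed in the differentiation. The second relation follows from the first and the bound on second derivatives.

For a single center, the gradient decays faster,
\begin{equation}\label{grad}
|\nabla\phi_0|\le C\langle k\rangle^{-\sigma-3}.
\end{equation}
To see this, suppose that $|\nabla\phi_0|\le C\langle k\rangle^{-\tau-2}$ with $\sigma\le\tau\le\sigma+1$. At a given large $k$, split $\phi_0=\phi_<+\phi_>$ smoothly, with supports in $|k'|\le|k|/2$ and $|k'|\ge|k|/4$. Then $\nabla w_0=(\nabla U)*\phi_<+U*\nabla\phi_>=O(|k|^{-\sigma-1})+O(|k|^{-\tau-\theta})$. This improves $\tau$ to $\min(\sigma+1,\tau+\theta)$, and finitely many steps give Eq.~\eqref{grad}.

\subsection{Zeros of the density}

The density $\rho_0$ may have infinitely many zeros, and $h$ is singular there. We control them by showing that, uniformly over unit cubes $Q$,
\begin{equation}\label{log}
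\int_Q\Lambda^2dp\le C,\qquad\Lambda(p)=1+\big|\log(\langle p\rangle^{\sigma+2}|\phi_0(p)|)\big|.
\end{equation}
The functions $v_p(z)=\langle p\rangle^{\sigma+2}\phi_0(p+z)$ are holomorphic and uniformly bounded for $|z|<y_0$, so they form a normal family. By Eq.~\eqref{tail}, every limit is either a non-zero multiple of a translate of $\phi_0$, or an exponential sum whose coefficients have moduli $|c_j(\omega)|$. No such function vanishes on a real ball. Hence, with $r_0=y_0/10$, each $v_p$ has a real point $|z_*|\le r_0$ at which $|v_p|\ge c$.

Now consider $\zeta\mapsto v_p(z_*+\zeta\omega')$ for $|\zeta|\le8r_0$, where $\omega'$ is a real unit vector. Jensen's formula bounds the number of its zeros $\zeta_i$ in $|\zeta|\le4r_0$. Dividing them out and applying Harnack's inequality gives $|v_p|\ge c\prod_i|\zeta-\zeta_i|$ for $|\zeta|\le2r_0$. Thus, $\log^2|v_p|$ has a uniformly bounded integral over $0\le\zeta\le2r_0$. Integrating over $\omega'$, and covering $Q$ by balls of radius $r_0$, proves Eq.~\eqref{log}. The same argument applies to $\log|A_\omega|$, uniformly in $\omega$.

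\subsection{Correction to the state}

An expansion in the operator $\beta\nabla^4$ fails for $\nu\le4$, as its expectation value diverges. We therefore use an integral equation of Birman--Schwinger type. Let $R_{\beta,E}=1/(T-E)$ on $\Omega$, and let it vanish outside. By Eq.~\eqref{boot}, the eigenfunctions with $E$ near $E_0$ are exactly the functions $\phi=-R_{\beta,E}w$, where $w\neq0$ is a bounded continuous solution of
\begin{equation}\label{BS}
w=\mathcal L_{\beta,E}w:=-U*(R_{\beta,E}w).
\end{equation}
We use the supremum norm, and write $R$ and $\mathcal L$ for the values at $(0,E_0)$.

The kernels $U(k-\cdot)R$ form a precompact subset of $L^1$. For $\sigma>0$, this is because they are continuous in $k$ and tend to zero by Eq.~\eqref{conv}. For $\sigma=0$, it follows from the Arzel\`a--Ascoli theorem, as $U$ is bounded and uniformly continuous. So, $\mathcal L$ is compact, and it turns bounded pointwise convergence into uniform convergence.

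The kernel of $1-\mathcal L$ is spanned by $w_0$. The functional $\ell(f)=\int\bar\phi_0f$ satisfies $\ell(\mathcal Lf)=\ell(f)$ and $\ell(U*(R^2w_0))=1$. By the Fredholm alternative, the map
\begin{equation}
\mathcal G(f,e)=(1-\mathcal L)f+e\,U*(R^2w_0)
\end{equation}
has a bounded inverse when $e\in\mathbb C$ and $f$ is restricted to the complement $Y=\{f:\ell(Rf)=0\}$ of $w_0$.

Since $T=|k|^2+\frac23\beta|k|^4+O(\beta^2|k|^6)$ for small $\beta|k|^2$, we have for all $k$
\begin{equation}\label{Delta}
0\le\Delta_\beta:=R-R_{\beta,E_0}\le\frac{C\beta}{1+\beta|k|^2}\le C\beta^{\theta/2}\langle k\rangle^{\theta-2}.
\end{equation}
The upper bound also holds for $|R_{0,E}-R_{\beta,E}|$ at complex $E$ near $E_0$, so $\|\mathcal L_{\beta,E}-\mathcal L_{0,E}\|\le C\beta^{\theta/2}$. With $w=w_0+f$ and $E=E_0+e$, Eq.~\eqref{BS} becomes
\begin{equation}\label{fixed}
\mathcal G(f,e)=\xi_\beta+\mathcal N(f,e),\qquad\xi_\beta=U*(\Delta_\beta w_0).
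\end{equation}
Here, $\mathcal N(0,0)=0$, and the Lipschitz constant of $\mathcal N$ on a ball of radius $\delta$ is $O(\beta^{\theta/2}+\delta)$. The rearrangement inequality for radially decreasing functions gives
\begin{equation}
\|\xi_\beta\|\le C\beta+C\int\frac{\beta\,\langle k\rangle^{-2\sigma}}{1+\beta|k|^2}\,dk\le C\epsilon .
\end{equation}
Thus, the contraction principle gives a unique small solution, $(f,e)=\mathcal G^{-1}\xi_\beta+o(\epsilon)$, and $e$ is real by self-adjointness. Any other solution of Eq.~\eqref{BS} with $E$ near $E_0$ is almost annihilated by $1-\mathcal L$. It is therefore close to a multiple of $w_0$, and is proportional to the solution just found.

The ratio $\xi_\beta/\epsilon$ has a locally uniform limit $\xi$. For $\nu>4$, dominated convergence gives $\xi=\frac23U*(|k|^4R^2w_0)$. For $\nu\le4$, bounded $k'$ contribute only $O(\beta)=o(\epsilon)$. At large $k'$, we use Eqs.~\eqref{H2} and \eqref{tail}, together with
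\begin{equation}
\Delta_\beta(k')=\beta\Delta(\sqrt\beta|k'|)\,[1+O(|k'|^{-2})],\qquad\Delta(u)=u^{-2}-[G^{-1}(u)]^{-2},
\end{equation}
where the last term is absent outside the range of $G$. The terms containing $e^{ik'\cdot(x_i-x_j)}$ with $i\ne j$ drop out by the Riemann--Lebesgue lemma. For $\nu<4$ it is applied in the variable $\sqrt\beta k'$, and for $\nu=4$ on each dyadic shell. We are left with a contact interaction,
\begin{equation}\label{contact}
\xi(k)=\frac{I_\nu}{(2\pi)^{3d/2}}\sum_j\psi_0(x_j)e^{-ik\cdot x_j}\int|g_j|^2d\omega,
\end{equation}
where $I_\nu=\int_0^\infty u^{3-\nu}\Delta(u)du$ for $\nu<4$, and $I_4=1/3$. For every $\nu$, we have $E_1:=\ell(\xi)>0$.

The map $\mathcal G^{-1}$ preserves bounded, locally uniform convergence. Indeed, $\mathcal G^{-1}t=(\Pi t,0)+\mathcal G^{-1}\mathcal Lt$, where $\Pi$ projects on $Y$ along $w_0$. Normalizing the state multiplies $w$ by $1+O(\epsilon)$, since $R^2\in L^1$ and $\int R\Delta_\beta|w_0|^2=O(\beta)$. By dominated convergence, this correction divided by $\epsilon$ also has a limit. So, the normalized state satisfies
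\begin{equation}\label{pert}
\|w_\beta-w_0\|+|E_\beta-E_0|\le C\epsilon,\qquad|w_\beta|\le C\langle k\rangle^{-\sigma},
\end{equation}
where the last bound comes from Eq.~\eqref{boot}. Moreover, $(E_\beta-E_0)/\epsilon\to E_1$, and $(w_\beta-w_0)/\epsilon$ converges locally uniformly to a bounded function $w_1$. The physical amplitude is
\begin{equation}\label{u}
u_\beta(p)=-\frac{\sqrt{J(p)}\;w_\beta(K(p))}{|p|^2-E_\beta}.
\end{equation}
Using Eq.~\eqref{K}, we conclude that the limit in Eq.~\eqref{A} exists, with
\begin{equation}\label{chi}
\chi=-R\Big[w_1+E_1Rw_0-\mathbf 1_{\nu>4}\,\frac{|p|^2}{3}\Big(p\cdot\nabla+\frac{d+2}{2}\Big)w_0\Big].
\end{equation}

\section{Classification of Probes}\label{sec:class}

With the deformed state under control, we now derive Eqs.~\eqref{single} and \eqref{multi}, and convert them into numbers of measurements.

\subsection{Bounded momenta}

We start from an inequality of a type that is standard in statistics \cite{bm},
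\begin{equation}\label{h}
(\sqrt\rho-\sqrt{\rho'})^2\le h(\rho,\rho')\le(\sqrt\rho-\sqrt{\rho'})^2\,[2+\log_+(\rho/\rho')].
\end{equation}
With $t=\sqrt{\rho/\rho'}$, we have $h/\rho'=2t^2\log t-t^2+1$, whose second derivative is $4+4\log t$. Taylor's formula at $t=1$ gives the upper bound, and shows that $h/(\sqrt\rho-\sqrt{\rho'})^2\to2$ as $t\to1$. The lower bound is equivalent to $t\log t\ge t-1$.

For $|p|\ge\beta^{-1/2}$, we have $|K|\ge c\beta^{-1/2}$. So, Eqs.~\eqref{pert} and \eqref{u} bound both densities by $C\beta^\sigma|p|^{-4}$. By Eqs.~\eqref{log} and \eqref{h}, this region contributes at most
\begin{equation}\label{far}
C\beta^\sigma\int_{|p|\ge\beta^{-1/2}}|p|^{-4}\,[\Lambda+\log(\beta|p|^2)]\,dp=O(\beta^{\nu/2})=o(\epsilon^2).
\end{equation}
For $|p|\le\beta^{-1/2}$, Eqs.~\eqref{K}, \eqref{tube}, \eqref{pert} and \eqref{u} give $|u_\beta|\le C\langle p\rangle^{-\sigma-2}$, and
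\begin{gather}
|u_\beta(p)-\phi_0(K(p))|\le C(\eta_1+\eta_2),\qquad|\phi_0(K(p))-\phi_0(p)|\le C\eta_3,\label{eta}\\
\eta_1=\epsilon\langle p\rangle^{-2},\qquad\eta_2=\beta\langle p\rangle^{-\sigma},\qquad\eta_3=\langle p\rangle^{-\sigma-2}\min(1,\beta\langle p\rangle^3).\nonumber
\end{gather}
For a single center, Eq.~\eqref{grad} allows us to replace $\eta_3$ by $\eta_2$. Hence,
\begin{equation}\label{major}
h(\rho_\beta,\rho_0)\le C(\eta_1^2+\eta_2^2+\eta_3^2)\,\Lambda .
\end{equation}
Each $\eta_i$ varies by a bounded factor on a unit cube, so Eq.~\eqref{log} lets us replace $\Lambda$ by a constant in integrated bounds. At large $r=|p|$, the three terms have the radial weights
\begin{equation}\label{weights}
\epsilon^2r^{d-5}dr,\qquad\beta^2r^{3-\nu}dr,\qquad r^{-\nu-1}\min(1,\beta^2r^6)\,dr .
\end{equation}

On a fixed ball $|p|\le P$, the ratio $h/\epsilon^2$ is dominated by a multiple of $\Lambda$, and it converges almost everywhere to $2[\operatorname{Re}(\bar\phi_0\chi)]^2/|\phi_0|^2$. On $P<r<\beta^{-1/2}$, the integrals of the first two weights, divided by $\epsilon^2$, vanish when $\beta\to0$ and then $P\to\infty$. This proves Eq.~\eqref{single}. The third weight has the same property for $\nu>6$. For $\nu<6$ its integral is $O(\beta^{\nu/3})$, which is $o(\epsilon^2)$ when $\nu<3$. This proves the first and last lines of Eq.~\eqref{multi}. The same bounds show that $\chi\in L^2$ in these cases and at $\nu=3$, so $\mathcal A$ is finite.

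To examine its positivity, let $V$ have compact support. Then $w_0$, $w_\beta$ and the limit $w_1$ are Fourier transforms of distributions supported in a fixed ball, and so they are entire. By Eq.~\eqref{chi}, $\operatorname{Re}(\bar\phi_0\chi)$ equals $E_1w_0(p)w_0(-p)R^3$ plus $R^2$ times an entire function. Since $E_1>0$, the equality $\mathcal A=0$ would force $w_0(i\kappa\omega)w_0(-i\kappa\omega)=0$ for all real unit vectors $\omega$. Outside the ball, $\psi_0$ is a decaying solution of $\nabla^2\psi_0=\kappa^2\psi_0$, with far-field amplitude proportional to $w_0(i\kappa\omega)$. For $d=1$, it would then vanish on a half-line. For $d\ge2$, the amplitude is analytic on a connected sphere and would vanish identically, so an expansion in spherical harmonics would give $\psi_0=0$ outside the ball. This proves the stated criterion for $\mathcal A>0$.

\subsection{Interference fringes}

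Now let $3\le\nu<6$ and $L=\beta^{-1/3}$, and consider the shell $\delta L\le|p|\le L/\delta$. Outside it, the third weight in Eq.~\eqref{weights} contributes at most $C\beta^{\nu/3}(\delta^{6-\nu}+\delta^\nu)$. Inside it, we define
\begin{equation}
v=|p|^{\sigma+2}\phi_0,\qquad\tilde v=|p|^{\sigma+2}u_\beta,\qquad\omega=\hat p,\qquad s=\tfrac13\beta|p|^3,
\end{equation}
so that $h(\rho_\beta,\rho_0)=|p|^{-\nu-d}h(|\tilde v|^2,|v|^2)$. As $\sigma/3\le(\nu-1)/6<\min\{1,(\nu-2)/2\}$, we have $|p|^{\sigma+2}(\eta_1+\eta_2)=O(\epsilon L^\sigma+\beta L^2)\to0$. We also have $K(p)=p-s\omega+o(1)$. Thus, Eqs.~\eqref{tail} and \eqref{eta} give, uniformly on the shell,
\begin{equation}\label{shift}
v=-A_\omega(p)+o(1),\qquad\tilde v=-A_\omega(p-s\omega)+o(1).
\end{equation}

We insert a continuous cutoff, which vanishes for $|A_\omega(p)|\le t$ and equals one for $|A_\omega(p)|\ge2t$, with $t$ small. On the removed part, $\Lambda\ge\log(1/4t)$ for small $\beta$, and so
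\begin{equation}\label{cut}
h(|\tilde v|^2,|v|^2)\le C\Lambda\le\frac{C\Lambda^2}{\log(1/4t)}.
\end{equation}
By Eq.~\eqref{log}, its contribution divided by $L^{-\nu}$ vanishes when $\beta\to0$ and then $t\to0$. The same estimate for $A_\omega$ shows that the mean $\Phi$ exists, and is the uniform limit of the means with the cutoff.

With the cutoff in place, the integrand is uniformly continuous, and the errors in Eq.~\eqref{shift} can be dropped. What remains is a continuous function $\Psi(q,p)$ of $q=p/L$ and of the phases $e^{ip\cdot x_j}$. Any such function satisfies
\begin{equation}\label{avg}
\lim_{L\to\infty}\int_{\delta\le|q|\le1/\delta}\Psi(q,Lq)\,dq=\int_{\delta\le|q|\le1/\delta}\mathsf M\,\Psi(q,\cdot)\,dq .
\end{equation}
For polynomials in the phases and their conjugates, this is the Riemann--Lebesgue lemma, and the general case follows from the Stone--Weierstrass theorem. Letting $t\to0$, we find that the shell contributes
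\begin{equation}
\beta^{\nu/3}\Big[\int d\omega\int_\delta^{1/\delta}r^{-\nu-1}\,\Phi(\omega,r^3/3)\,dr+o(1)\Big].
\end{equation}
Eq.~\eqref{weights} bounds this integral uniformly in $\delta$. The substitution $s=r^3/3$ identifies its limit with $\mathcal B$. For $\nu>3$, all other contributions are negligible, since $\epsilon^2=o(\beta^{\nu/3})$. For $\nu=3$, we have $\epsilon^2=\beta$, and bounded momenta add $\mathcal A\beta$. This proves the second and third lines of Eq.~\eqref{multi}.

For $\nu=6$, the momenta outside $P\le|p|\le\delta L$ contribute $O(\beta^2)$ at fixed $P$ and $\delta$. Inside this range, $s\le\delta^3/3$ and $|p|^{\sigma+2}(\eta_1+\eta_2)/s=O(|p|^{\sigma-3}+|p|^{-1})$, with $\sigma\le5/2$. Taylor's formula and Eq.~\eqref{tail} give $\tilde v-v=s[\omega\cdot\nabla A_\omega+o(1)]$, where the error is uniformly small for large $P$ and small $\delta$ and $\beta$. On the support of the cutoff, we therefore have
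\begin{equation}
h(|\tilde v|^2,|v|^2)=s^2\Big[\frac{(\omega\cdot\nabla S_\omega)^2}{2S_\omega}+o(1)\Big].
\end{equation}
The removed part obeys Eq.~\eqref{cut} with an extra factor $s^2$. We now average on each dyadic shell, as in Eq.~\eqref{avg}, and use $\int_P^{\delta L}s^2r^{-7}dr\simeq\frac1{27}\beta^2\log(1/\beta)$. Taking $\beta\to0$, then $P\to\infty$ and $\delta\to0$, and finally $t\to0$, we obtain the fourth line of Eq.~\eqref{multi}.

It remains to show that $\mathcal B,\mathcal C>0$. Among the centers with $\psi_0(x_j)\ne0$, choose a pair whose separation vector $a$ is longest. No other pair has the same separation vector, as the resulting parallelogram would have a longer diagonal. So, the coefficient of $e^{ip\cdot a}$ in $S_\omega$ is non-zero. Hence, $\Phi(\omega,s)>0$ unless $s\,\omega\cdot a\in2\pi\mathbb Z$, and the mean in Eq.~\eqref{C} is positive unless $\omega\cdot a=0$. This completes the proof of the classification.

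For exactly two centers, $\mathcal B$ has a closed form. If $|c_1|\ge|c_2|$, then $S_\omega=|c_1|^2+|c_2|^2+2|c_1c_2|\cos\vartheta$, where $\vartheta$ is $p\cdot a$ plus a constant, and
\begin{equation}
\log S_\omega=\log|c_1|^2+2\sum_{n\ge1}\frac{(-1)^{n+1}}{n}\Big|\frac{c_2}{c_1}\Big|^n\cos n\vartheta .
\end{equation}
Only the first harmonic contributes to $\Phi$, which equals $2|c_2|^2[1-\cos(s\,\omega\cdot a)]$. We put $\gamma=\nu/3$ and use $\int_0^\infty(1-\cos s)s^{-1-\gamma}ds=\pi/[2\Gamma(1+\gamma)\sin(\pi\gamma/2)]$, to obtain
\begin{equation}\label{two}
\mathcal B=\frac{\pi}{3^{1+\gamma}\,\Gamma(1+\gamma)\sin(\pi\gamma/2)}\int\min_{j=1,2}|c_j(\omega)|^2\;|\omega\cdot a|^\gamma\,d\omega .
\end{equation}

\subsection{Number of measurements}

Suppose that we must decide between the standard theory and a given $\beta$ from $N$ copies of the state, with both error probabilities at most $1/3$. Let $\mathcal H^2=\int(\sqrt{\rho_\beta}-\sqrt{\rho_0})^2dp$. For the likelihood ratio test on momentum data, the two errors add up to at most $(\int\sqrt{\rho_\beta\rho_0})^N\le e^{-N\mathcal H^2/2}$. Conversely, consider any joint measurement specified in the representation of the physical momentum. By Helstrom's bound \cite{helstrom}, its errors add up to at least $1-(1-|\int\bar u_\beta\phi_0|^{2N})^{1/2}\ge1-\sqrt N\|u_\beta-\phi_0\|_2$. Thus,
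\begin{equation}\label{N}
N\ge\frac{2\log3}{\mathcal H^2}\ \text{ is sufficient},\qquad N\ge\frac1{9\|u_\beta-\phi_0\|_2^2}\ \text{ is necessary}.
\end{equation}

The derivation above applies unchanged when $h$ is replaced by $(\sqrt\rho-\sqrt{\rho'})^2$. This halves $\mathcal A$ and $\mathcal C$, and replaces $\mathcal B$ by another positive constant. Eqs.~\eqref{far}--\eqref{weights} also bound $\|u_\beta-\phi_0\|_2^2$ by the same order in $\beta$. So, whenever the coefficient in Eq.~\eqref{single} or \eqref{multi} is positive, the required number of copies has exact order $1/D_{KL}$, and momentum measurements attain this order.

The bound on $\|u_\beta-\phi_0\|_2$ rests only on Eqs.~\eqref{tube} and \eqref{pert}, and these were derived from Eq.~\eqref{H1} alone. Hence, every potential obeying Eq.~\eqref{H1} with $3\le\nu<6$ needs
\begin{equation}\label{opt}
N\ge c\,\beta^{-\nu/3}
\end{equation}
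copies of any given non-degenerate isolated bound state. In one dimension, this gives $N\ge c/\beta$ for all finite measures $V$, and $N\ge c\beta^{-5/3}$ for all integrable potentials of bounded variation. In three dimensions, it gives $N\ge c\beta^{-5/3}$ for the electrostatic potential of any charge distribution of finite total variation. We will see that all three bounds are attained.

\section{Harmonic Oscillator}

We now turn to specific systems, beginning with the oscillator as a benchmark. Its potential is confining, so we treat it directly. For $F=1+t$, the exact ground state \cite{kmm,chang} has the density
\begin{equation}
\rho_\beta=\sqrt{\frac\beta\pi}\,\frac{\Gamma(\lambda+1)}{\Gamma(\lambda+\frac12)}\,(1+\beta p^2)^{-1-\lambda},\qquad\lambda=\frac12+\sqrt{\frac14+\frac{r^2}{\beta^2}},
\end{equation}
while $\rho_0=\sqrt{r/\pi}\,e^{-rp^2}$. In this section, $r=1/(m\hbar\omega_0)$ for an oscillator of frequency $\omega_0$. Let $f(\lambda)=\log[\Gamma(\lambda+1)/\Gamma(\lambda+\frac12)]$. The normalization integral shows that the mean of $\beta p^2$ is $1/(2\lambda-1)$, and that the mean of $\log(1+\beta p^2)$ is $f'(\lambda)$. So, for every $\beta>0$,
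\begin{equation}
D_{KL}=\frac12\log\frac\beta r+f(\lambda)-(\lambda+1)f'(\lambda)+\frac{r}{\beta(2\lambda-1)}.
\end{equation}
We put $z=1/\lambda$, so that $\beta/r=z/\sqrt{1-z}$. Stirling's series gives $f=\frac12\log\lambda+z/8+O(z^3)$ and $f'=z/2-z^2/8+O(z^4)$. Up to $O(z^3)$, the first two terms add up to $3z/8+z^2/8$, the third is $-1/2-3z/8+z^2/8$, and the last is $1/2-z^2/16$. Therefore,
\begin{equation}\label{ho}
D_{KL}=\frac{3\beta^2}{16r^2}+O(\beta^3).
\end{equation}

This corrects the value $3\beta/8r$ of \cite{wani}. With $y=\sqrt r\,p$, the first-order part of $\log(\rho_\beta/\rho_0)$ is $(\beta/r)(y^4/2-3y^2/2+3/8)$, which has zero mean. The approximations of \cite{wani} retain only its first term, whose mean is $3\beta/8r$. As both amplitudes are positive, we also have $\|u_\beta-\phi_0\|_2^2=\mathcal H^2\le D_{KL}$. By Eq.~\eqref{N}, the oscillator needs at least $c\beta^{-2}$ copies.

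\section{Particle in a Box}

An infinite wall requires an additional prescription in a theory with a minimal length. We follow \cite{wani} in leaving the position wave function $\psi_0=\sqrt{2/a}\,\sin(n\pi x/a)$ on $[0,a]$ undeformed. The truncated density used there becomes negative at large $p$. We use instead the exact map $K$ for $F=1+t$, and write
\begin{equation}
\rho_\beta(p)=\frac{|\phi_0(K(p))|^2}{Z_\beta(1+\beta p^2)},\qquad\phi_0(k)=-\frac{\psi_0'(0)-\psi_0'(a)e^{-ika}}{\sqrt{2\pi}\,(k^2-n^2\pi^2/a^2)},
\end{equation}
where $Z_\beta=\int_\Omega|\phi_0|^2=1-O(\beta^{3/2})$.

The function $\phi_0$ is entire. It satisfies Eqs.~\eqref{tube} and \eqref{tail}, and hence Eq.~\eqref{log}, with $\sigma=0$, $\nu=3$ and two centers with $|c_j|^2=\pi n^2/a^3$. Eq.~\eqref{eta} holds without $\eta_1$, so $\chi=0$ and $\mathcal A=0$. For $|p|\ge\beta^{-1/2}$, both densities are at most $C\beta/p^2$, and this region contributes $O(\beta^{3/2})$, as in Eq.~\eqref{far}. Thus, the derivation of Sec.~\ref{sec:class} applies. Restoring $\hbar$ in Eq.~\eqref{two}, we obtain
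\begin{equation}\label{box}
D_{KL}\simeq\frac{2\pi^2n^2\hbar^2}{9a^2}\,\beta .
\end{equation}
The ratio of Eq.~\eqref{box} to Eq.~\eqref{ho} grows as $1/\beta$. So, for every width, level and oscillator frequency, the box is the better probe once $\beta$ is small enough.

The advantage of sharp walls does not depend on this prescription. A finite square well of depth $V_0$ and width $a$ is described by Eq.~\eqref{sch} itself, for any $F$. It has $\sigma=1$, $\nu=5$ and $|g_j|=V_0$. For a level $E_0=-\kappa^2$, the interior solution has squared amplitude $1/(a/2+1/\kappa)$, and matching at the edges gives $\psi_0(x_j)^2=2\kappa(V_0-\kappa^2)/[V_0(2+\kappa a)]$. Then Eq.~\eqref{two} yields, for every bound state,
\begin{equation}
D_{KL}\simeq\frac{2\kappa V_0(V_0-\kappa^2)}{5\cdot3^{2/3}\,\Gamma(2/3)\,(2+\kappa a)}\,(a\beta)^{5/3}.
\end{equation}
This also exceeds Eq.~\eqref{ho} by a power of $\beta$, and it attains Eq.~\eqref{opt} for potentials of bounded variation. A pair of delta wells has $\nu=3$, and attains the corresponding bound for finite measures.

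A single delta well with $F=1+t$ provides a check on Sec.~\ref{sec:states}. Here, $g_1=-2\kappa$, $\psi_0(0)^2=\kappa$ and $I_3=\pi/2$. So, Eq.~\eqref{contact} gives $E_\beta-E_0\simeq2\kappa^3\sqrt\beta$. This agrees with the exact solution of \cite{samar}, in which $E_\beta=-\kappa_\beta^2$ and $\kappa_\beta(1+\sqrt\beta\kappa_\beta)=\kappa$.

\section{Hydrogen Atom and Molecular Ion}

Finally, we compare two systems with the same tail index and different numbers of centers. A Coulomb center $-Z_j/|x-x_j|$ in three dimensions has $\sigma=2$, $\nu=5$ and $g_j=-4\pi Z_j$.

The ground state of hydrogen is a single-center system, so $D_{KL}\simeq\mathcal A\beta^2$. Here, $w_0=b_0/(|p|^2+\kappa^2)$ with real $b_0\ne0$, and $\chi$ is real. The limit of Eq.~\eqref{fixed} reads $w_1=\mathcal Lw_1-E_1U*(R^2w_0)+\xi$, so $w_1$ vanishes at infinity by Eq.~\eqref{conv}. The bracket in Eq.~\eqref{chi} then tends to $-b_0/6$, and hence $\mathcal A>0$. Thus, the atom has the same exponent as the oscillator.

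For an electron bound to two fixed nuclei a distance $a$ apart, the ground state is non-degenerate and strictly positive. So, this is a multi-center system, with $|c_j|^2=2Z_j^2\psi_0(x_j)^2/\pi$. Using $\int|\omega_3|^{5/3}d\omega=3\pi/2$ in Eq.~\eqref{two}, we obtain
\begin{equation}
D_{KL}\simeq\frac{3^{1/3}\pi}{5\,\Gamma(2/3)}\,\min_{j=1,2}\,[Z_j\psi_0(x_j)]^2\;(a\beta)^{5/3}.
\end{equation}
The second nucleus lowers the required number of measurements from order $\beta^{-2}$ to order $\beta^{-5/3}$. By Eq.~\eqref{opt}, no finite arrangement of static charges can lower this order further.

\section{Conclusion}

We have shown that the Kullback--Leibler divergence sorts bound states into classes, according to their momentum tail and the presence of fringes in it. In each class we obtained the leading asymptotics, and related it to the number of measurements. With $N$ copies, the smallest detectable $\beta$ is of order $N^{-1}$ for a box or a pair of delta wells, and $N^{-3/5}$ for a finite well or the molecular ion. The oscillator and the hydrogen atom cannot go below order $N^{-1/2}$.

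These results concern stationary states in a known potential, ideal measurements, and the limit $\beta\to0$ for a fixed system. The fringe contribution comes from momenta of order $(a\beta)^{-1/3}$. These lie far below the scale $\beta^{-1/2}$ of the deformation, which explains why $\mathcal B$ is independent of $F$. However, the singularities must remain sharp at lengths of order $(a\beta)^{1/3}$. Real walls and nuclei do not meet this condition for a Planck-scale deformation, so effective theories with a larger minimal length are the natural setting for the effect. It would be interesting to determine the crossover to quadratic behavior for smoothed singularities, and to extend the classification to many-electron systems.

\begin{thebibliography}{99}
\bibitem{kmm} A. Kempf, G. Mangano and R. B. Mann, Phys. Rev. D \textbf{52}, 1108 (1995).
\bibitem{brau} F. Brau, J. Phys. A \textbf{32}, 7691 (1999).
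\bibitem{dv} S. Das and E. C. Vagenas, Phys. Rev. Lett. \textbf{101}, 221301 (2008).
\bibitem{wani} S. S. Wani \textit{et al.}, EPL \textbf{144}, 62003 (2023). The formulas discussed here are those of arXiv:2308.02496.
\bibitem{vandam} W. van Dam, R. D. Gill and P. D. Gr\"unwald, IEEE Trans. Inf. Theory \textbf{51}, 2812 (2005), arXiv:quant-ph/0307125.
\bibitem{rossi} M. A. C. Rossi, T. Giani and M. G. A. Paris, Phys. Rev. D \textbf{94}, 024014 (2016), arXiv:1606.03420.
\bibitem{seveso} L. Seveso, M. A. C. Rossi and M. G. A. Paris, Phys. Rev. A \textbf{95}, 012111 (2017).
\bibitem{candeloro} A. Candeloro, C. Degli Esposti Boschi and M. G. A. Paris, Phys. Rev. D \textbf{102}, 056012 (2020), arXiv:2002.05754.
\bibitem{belloni} M. Belloni and R. W. Robinett, Am. J. Phys. \textbf{79}, 94 (2011), arXiv:1010.4244.
\bibitem{coulson} C. A. Coulson, Proc. Cambridge Philos. Soc. \textbf{37}, 55 (1941).
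\bibitem{ferkous} N. Ferkous, Phys. Rev. A \textbf{88}, 064101 (2013).
\bibitem{samar} M. I. Samar and V. M. Tkachuk, J. Math. Phys. \textbf{57}, 042102 (2016), arXiv:1511.02617.
\bibitem{ih} I. A. Ibragimov and R. Z. Has'minskii, \textit{Statistical Estimation: Asymptotic Theory} (Springer, 1981).
\bibitem{lashkari} N. Lashkari, J. Mohanty, B. Shi, Y. Song and Z. Wang, arXiv:2612.02581.
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973); M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics IV} (Academic Press, 1978), Sec. XIII.11.
\bibitem{bm} L. Birg\'e and P. Massart, Bernoulli \textbf{4}, 329 (1998).
\bibitem{helstrom} C. W. Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{chang} L. N. Chang, D. Minic, N. Okamura and T. Takeuchi, Phys. Rev. D \textbf{65}, 125027 (2002).
\end{thebibliography}

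\end{document}
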